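# A short proof of Cherlin's conjecture for almost simple groups of Lie rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill, Hunt and Spiga proved that a primitive binary permutation group with socle $\mathrm{PSL}_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$ or $\mathrm{PSU}_3(q)$ is $\mathrm{Sym}(5)$ or $\mathrm{Sym}(6)$ in its natural action. We give a short proof that needs no fixed-point calculations, no computer, and no earlier theorem on binary groups. The main new step is a Sylow argument that controls outer automorphisms without any knowledge of the point stabilizer.

## 1. Introduction

All groups and sets are finite, and groups act on the right. A group $G\le \mathrm{Sym}(\Omega)$ is *binary* if the following holds for every $\Lambda\subseteq\Omega$ and every map $\pi:\Lambda\to\Omega$:

> if $\pi$ agrees on each pair of points of $\Lambda$ with some element of $G$, then $\pi$ agrees on all of $\Lambda$ with a single element of $G$.

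This is the usual definition by 2-subtuple completeness, with a pair of tuples written as a map. We prove the following theorem.

**Theorem** (Gill–Hunt–Spiga [6]). *Let $G$ be an almost simple primitive permutation group on $\Omega$ with socle isomorphic to $\mathrm{PSL}_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$ or $\mathrm{PSU}_3(q)$. If $G$ is binary, then either*
$$G=\mathrm{Sym}(\Omega)\cong \mathrm{Sym}(5)\cong \mathrm{P\Gamma L}_2(4)\cong\mathrm{PGL}_2(5)\quad\text{or}\quad G=\mathrm{Sym}(\Omega)\cong\mathrm{Sym}(6)\cong \mathrm{P\Sigma L}_2(9).$$

### Previous work

This is the rank one case of Cherlin's conjecture on primitive binary groups. The proof of the whole conjecture was completed by Gill, Liebeck and Spiga [7], who refer to [6] for this case.

To our knowledge, [6] contains the only previous proof of the full theorem. In its arXiv version, that proof works through the classes of maximal subgroups. It uses:

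- five tables of fixed-point numbers;
- constructions of 2-transitive subsets;
- the theorem of Gill and Spiga [8] on subspace actions of classical groups;
- computer calculations for several small groups $\mathrm{PSL}_2(q)$, for $\mathrm{PSU}_3(q)$ with $q\le 9$, and for the unitary stabilizers in the Aschbacher classes $\mathcal C_6$ and $\mathcal S$.

Later papers prove more about some of these groups. Gill and Guillot [5] use the Bender–Suzuki theorem to classify the transitive binary actions with stabilizer of even order, for *simple* groups with one class of involutions. They also find all transitive binary actions of $\mathrm{PSL}_2(q)$ and ${}^2B_2(q)$. Hudson [11] studies the exact relational complexity of the primitive actions of $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$. Work on quasisimple groups of small rank is announced in [3]. These results do not cover extensions by field or graph automorphisms, which is where both exceptions in the theorem arise.

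### What is new

Lemma 3 below gives a dichotomy for two commuting involutions of the socle. Either they have the same fixed points, or all their fixed points are fixed by an outer involution that centralizes a prescribed 2-subgroup.

- In characteristic 2, the second alternative is impossible at once.
- For the Ree groups and the unitary groups in odd characteristic, both alternatives are excluded in a few lines, without looking at the stabilizer.
- For $\mathrm{PSL}_2(q)$ with $q$ odd, one double count replaces the tables and the congruence arguments of [6].

Only two families of unitary actions and three small actions with socle $\mathrm{Alt}(6)$ need their own arguments, and these are short. The outside facts we use are standard ones about the groups, as in [6]. They are stated in Section 3.

The idea of using three fixed-point sets, which underlies Lemmas 1 and 2, comes from [6, Example 2.2]. It was developed in the "maximal fixity" arguments of Gill and Guillot [4]; see also [3]. The suborbit in Step 1 is also used in [6]. We prove everything we need about binary groups.

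## 2. Three lemmas

In this section $G\le\mathrm{Sym}(\Omega)$ is binary, but not necessarily transitive. Write $F(x)$ for the set of fixed points of $x\in G$.

**Lemma 1.** *For all $x,y\in G$, some $g\in G$ fixes $F(x)\cup F(y)$ pointwise and agrees with $x$ on $F(xy)$.*

*Proof.* On $F(xy)$ the permutations $x$ and $y^{-1}$ agree. So a point of $F(xy)$ fixed by one of $x,y$ is fixed by both. Hence there is a well-defined map $\pi$ on $F(x)\cup F(y)\cup F(xy)$ that is the identity on $F(x)\cup F(y)$ and equals $x$ on $F(xy)$. It agrees with
$$1 \text{ on } F(x)\cup F(y),\qquad x \text{ on } F(x)\cup F(xy),\qquad y^{-1} \text{ on } F(y)\cup F(xy).$$
Any two points of its domain lie together in one of these three sets. So $\pi$ extends to an element of $G$. ∎

**Lemma 2.** *If $s,t\in G$ are commuting involutions and $F(st)\not\subseteq F(s)$, then the pointwise stabilizer of $F(s)\cup F(t)$ has even order.*

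*Proof.* The involution $s$ preserves $F(st)$ and has a 2-cycle on it. The element $g$ given by Lemma 1 for $x=s$, $y=t$ has the same 2-cycle. ∎

**Lemma 3.** *Let $S$ be a normal subgroup of $G$ whose involutions are all conjugate. Let $a,b\in S$ be commuting involutions with $F(a)\ne F(b)$, and let $Q$ be a 2-subgroup of $S$ centralizing $a$ and $b$. Then some involution $f\in G\setminus S$ centralizes $Q$ and fixes $F(a)\cup F(b)$ pointwise.*

*Proof.* Let $N$ be the pointwise stabilizer of $F(a)\cup F(b)$ in $G$. All involutions of $S$ fix the same number of points, and $F(a)\cup F(b)$ has more points than that. So $N\cap S$ has odd order.

If $F(ab)\subseteq F(a)$, then also $F(ab)\subseteq F(b)$, and comparing sizes gives $F(a)=F(ab)=F(b)$. This is false, so $N$ has even order by Lemma 2.

The 2-group $Q$ normalizes $N$, and $N$ has an odd number of Sylow 2-subgroups. So $Q$ normalizes one of them, say $P$. Then
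$$[P,Q]\le P\cap S=1,$$
and any involution $f\in P$ is as required. ∎

## 3. Standard facts about the groups

From now on $S$ is one of the simple groups in the theorem, and $S\le G\le\mathrm{Aut}(S)$. We regard the socle $\mathrm{PSL}_2(5)$ as $\mathrm{PSL}_2(4)$. A *four-group* is a non-cyclic group of order 4, and we count it as dihedral.

### Involutions

For the following facts see [10, §§2.5, 4.5, 4.9, 6.5], [12] and [13].

**(F1)** $S$ has one conjugacy class of involutions and contains a four-group.

**(F2)** Let $q$ be even and let $U$ be a Sylow 2-subgroup of $S$. Then $Z(U)$ is elementary abelian of order $q$, and no involution of $\mathrm{Aut}(S)\setminus S$ centralizes $U$.

Indeed, ${}^2B_2(q)$ has no outer involutions. In $\mathrm{PSL}_2(q)$ and $\mathrm{PSU}_3(q)$, the centralizer of an outer involution is $\mathrm{SL}_2(\sqrt q)$ and $\mathrm{SL}_2(q)$ respectively.

**(F3)** Let $S$ be ${}^2G_2(q)$, or $\mathrm{PSU}_3(q)$ with $q$ odd. For an involution $a\in S$, the group $C_S(a)$ is maximal in $S$, and $a$ is its only central involution. Any two involutions of $G\setminus S$ are conjugate in $G$.

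The last statement is vacuous for ${}^2G_2(q)$, as $|\mathrm{Out}(S)|$ is odd. In the unitary case it is usually stated as conjugacy under $\mathrm{PGU}_3(q)$, and our version follows. Indeed, an outer involution $f$ inverts $\mathrm{PGU}_3(q)/S$, which has order 1 or 3. If $f,f^h\in G$ with $h\in \mathrm{PGU}_3(q)$, then $ff^h\in h^2S$, so $h\in G$.

**(F4)** Let $q$ be any odd prime power.

- $\mathrm{PGL}_2(q)$ has two classes of involutions, with dihedral centralizers of orders $2(q-1)$ and $2(q+1)$. Its four-subgroups are self-centralizing.
- In $\mathrm{PSL}_2(q)$, the centralizer of an involution is dihedral of order $2k$, where $k$ is the even one of $(q\pm1)/2$.
- If $f\in\mathrm{P\Gamma L}_2(q)\setminus \mathrm{PGL}_2(q)$ is an involution, then $q=r^2$ and $f$ is $\mathrm{PGL}_2(q)$-conjugate to the field automorphism $\sigma:z\mapsto z^r$. So, for $S=\mathrm{PSL}_2(q)$, we have $f\in\sigma S$ and $C_S(f)\cong\mathrm{PGL}_2(r)$.

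In particular, if an outer involution centralizes a four-subgroup of $S=\mathrm{PSL}_2(q)$, then $q$ is a square and the involution lies in $\sigma S$.

### Point stabilizers

**(F5)** Let $G$ be primitive on $\Omega$, let $\alpha\in\Omega$ and put $H=S_\alpha$. Either $H$ is a Borel subgroup, in which case $S$ is 2-transitive, or $H$ appears below. Here $\mathbb F_{q_0}$ is a proper subfield of $\mathbb F_q$, and $d=\gcd(3,q+1)$.

- $\mathrm{PSL}_2(q)$: dihedral of order $2(q\pm1)/\gcd(2,q-1)$; $\mathrm{PSL}_2(q_0)$; $\mathrm{PGL}_2(q_0)$; and, for odd $q$, $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$, $\mathrm{Alt}(5)$.
- ${}^2B_2(q)$: $D_{2(q-1)}$; $(q\pm\sqrt{2q}+1){:}4$; ${}^2B_2(q_0)$.
- ${}^2G_2(q)$: $2\times\mathrm{PSL}_2(q)$; $(2^2\times D_{(q+1)/2}){:}3$; $(q\pm\sqrt{3q}+1){:}6$; ${}^2G_2(q_0)$.
- $\mathrm{PSU}_3(q)$: the stabilizer of a non-isotropic point; $\frac{(q+1)^2}{d}.\mathrm{Sym}(3)$; a Frobenius group $T{:}3$ with $T$ cyclic of order $(q^2-q+1)/d$; $\mathrm{PSU}_3(q_0)$; $\mathrm{PGU}_3(q_0)$; and, for odd $q$, $\mathrm{PGL}_2(q)$, $3^2{:}Q_8$, $3^2{:}Q_8.3$, $\mathrm{PSL}_2(7)$, $\mathrm{Alt}(6)$, $M_{10}$, $\mathrm{Alt}(7)$.

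See [1, Chapter 8], and also [9, 12, 13]. The list includes the cases in which $H$ is not maximal in $S$. Apart from the line for $\mathrm{PSL}_2(q)$ with $q$ odd, we use only two evident consequences:

**(a)** The only listed group of odd order is $T{:}3$.

**(b)** For even $q$, the only listed group containing an elementary abelian subgroup of order $q$ is the stabilizer of a non-isotropic point.

## 4. Proof of the theorem

Let $G$ be primitive and binary, with socle $S$. Then $S$ is transitive. Fix $\alpha\in\Omega$ and put $H=S_\alpha$.

If $G$ is 2-transitive, then every permutation of $\Omega$ agrees with an element of $G$ on each pair, so $G=\mathrm{Sym}(\Omega)$. The only alternating groups among our socles are $\mathrm{Alt}(5)$ and $\mathrm{Alt}(6)$, and the theorem follows in this case.

We therefore assume that $G$ is not 2-transitive, so that $H$ is listed in (F5), and derive a contradiction.

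### Step 1. $H$ has even order

Suppose not. By (a), $H=T{:}3$ is a Frobenius group with cyclic kernel $T=\langle u\rangle$.

First, $T_\beta=1$ for every $\beta\ne\alpha$. Indeed, $T_\beta$ has order prime to 3, so it lies in the cyclic Frobenius kernels of both $S_\alpha$ and $S_\beta$. It is therefore characteristic in both groups. So it is normal in $\langle G_\alpha,G_\beta\rangle=G$, and hence trivial.

By Frobenius' theorem, the simple group $S$ is not a Frobenius group on $\Omega$. So some $x\in H\setminus\{1\}$ fixes a point $\beta\neq\alpha$. Then $H_\beta=\langle x\rangle$ is a Frobenius complement of order 3. Every element of $H\setminus T$ thus fixes exactly one point of $\Delta=\beta^H=\beta^T$.

Put $y=x^u$. The fixed points of $x$ and $y$ in $\Delta$ are $\beta$ and $\beta^u\ne\beta$. The element $xy\in x^2T$ fixes some $\gamma\in\Delta$. Then $x$ moves $\gamma$, since otherwise $x$ and $y$ would both fix it.

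By Lemma 1, some $g\in G$ fixes $\alpha,\beta,\beta^u$ and moves $\gamma$. As $g$ fixes $\alpha$, it normalizes $T$. As it fixes $\beta$ and $\beta^u$, and $T_\beta=1$, it centralizes $u$. So $g$ fixes $\Delta=\beta^{\langle u\rangle}$ pointwise, a contradiction.

**From now on $a$ is an involution in $H$.**

### Step 2. The case of even $q$

By (F1), $a\in Z(U)$ for some Sylow 2-subgroup $U$ of $S$. Lemma 3 with $Q=U$, together with (F2), gives $F(b)=F(a)$ for every involution $b\in Z(U)$. Hence $Z(U)\le H$. By (b), $S=\mathrm{PSU}_3(q)$ with $q\ge4$, and $G\le\mathrm{P\Gamma U}_3(q)$ acts on the non-isotropic points of the projective plane over $\mathbb F_{q^2}$.

Take an orthonormal basis $e_1,e_2,e_3$ and a scalar $\lambda$ of order $q+1$. Let $x,y\in S$ be the images of
$$\mathrm{diag}(\lambda^{-2},\lambda,\lambda)\quad\text{and}\quad\mathrm{diag}(\lambda,\lambda^{-2},\lambda).$$
Then $x$, $y$, $xy$ fix pointwise the lines $e_1^\perp$, $e_2^\perp$, $e_3^\perp$ respectively.

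Each of these lines has $q^2-q>q+1$ non-isotropic points. A non-identity element of $\mathrm{P\Gamma L}_2(q^2)$ fixes at most $q+1$ points of the projective line. So an element of $G$ fixing all non-isotropic points of $e_i^\perp$ fixes that line pointwise.

The element $g$ of Lemma 1 therefore fixes two lines pointwise, so $g=1$. As $x$ agrees with $g$ on $F(xy)$, it follows that $x$ fixes $e_3^\perp$ pointwise. This gives $\lambda^3=1$, whereas $\lambda$ has order $q+1\ge5$.

### Step 3. The Ree groups, and the unitary groups with $q$ odd

Choose an involution $b\ne a$ in $C_S(a)$. If $F(a)=F(b)$, then this non-empty proper subset of $\Omega$ is invariant under $\langle C_S(a),C_S(b)\rangle$. That group is $S$ by (F3), contradicting transitivity.

So Lemma 3 gives an involution $f\in G\setminus S$ that centralizes $a$ and $b$ and fixes $F(a)\cup F(b)$ pointwise. In particular $|F(f)|>|F(a)|$. By (F1) and (F3), no involution of $G$ fixes more points than $f$.

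Put $s=fb$ and $t=fab$. These are commuting involutions with $st=a$, and by (F3) both are conjugate to $f$. A point of $F(a)\setminus F(b)$ is fixed by $f$ and hence moved by $s$. By Lemma 2, some involution fixes $F(s)\cup F(t)$ pointwise. The maximality of $|F(f)|$ now forces $F(s)=F(t)$. So $F(s)\subseteq F(st)=F(a)$, contradicting $|F(s)|=|F(f)|>|F(a)|$.

### Step 4. The groups $\mathrm{PSL}_2(q)$ with $q\geq 7$ odd

We leave the case $q=9$, $\sigma\in G$ to Step 5. Let $C=C_S(a)$, a dihedral group of order $2k$ as in (F4). Let $A$ be the pointwise stabilizer of $F(a)$ in $C$. Then $a\in A\trianglelefteq C$.

**Claim.** *The involution $a$ lies in a cyclic subgroup $R\le A$ of order $m\ge\max(4,\sqrt q-1)$.*

Suppose first that $q$ is not a square, or that $\sigma\notin G$. By (F4), no involution of $G\setminus S$ centralizes a four-subgroup of $S$. Lemma 3 with $Q=\langle a,b\rangle$ then shows that every involution $b\in C$ lies in $A$. So $A=C$, and we take $m=k$.

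Now let $q=r^2$ and $\sigma\in G$, so that $r\ge5$ and $k=(r^2-1)/2$. If $A$ contains a non-central involution of $C$, then by normality it contains the group of rotations of order $k/2$. This order is even and at least $r-1$, so we take $m=k/2$.

Otherwise $A$ is cyclic, and $F(b)\ne F(a)$ for each of the $k$ non-central involutions $b\in C$. Let $E$ be the set of involutions in $\sigma S$ that centralize $a$ and fix $F(a)$ pointwise. We count the commuting pairs $(b,f)$ with $f\in E$.

- By Lemma 3 and (F4), each $b$ commutes with some $f\in E$. It then also commutes with $fa\in E$.
- Each $f\in E$ commutes with at most $r+1$ of the $b$, because the centralizer of $a$ in $C_S(f)\cong\mathrm{PGL}_2(r)$ is dihedral of order $2(r\pm1)$.

Hence
$$(r+1)|E|\ge 2k=r^2-1.$$
The product of any two elements of $E$ lies in $A$, so $|A|\ge|E|\ge r-1$. Taking $R=A$ proves the claim.

Every involution of $H$ has the form $a^h$ with $h\in S$. The group $R^h$ fixes $F(a^h)$ pointwise, and $\alpha\in F(a^h)$, so $R^h\le H$. Thus *every involution of $H$ lies in a cyclic subgroup of $H$ of order $m$.* No group in the first line of (F5) has this property:

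- A dihedral group, $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$ has an involution lying in no cyclic subgroup of order greater than 2.
- If $H\cong\mathrm{PGL}_2(q_0)$, then by (F4) $m$ divides both $q_0-1$ and $q_0+1$, so $m\le 2$.
- If $H\cong\mathrm{PSL}_2(q_0)$, then by (F4) $2m\le q_0+1\le\sqrt q+1\le m+2$, so $m\le2$.

### Step 5. The groups $\mathrm{Sym}(6)$ and $\mathrm{Aut}(\mathrm{Alt}(6))$

It remains to consider $S=\mathrm{Alt}(6)$ with $G\ge S\langle\sigma\rangle=\mathrm{Sym}(6)$. Up to automorphisms, there are three primitive actions that are not 2-transitive [2, p. 4]:

- $\mathrm{Sym}(6)$ acting by conjugation on its 15 transpositions;
- $\mathrm{Aut}(S)$ acting by conjugation on the 45 involutions of $S$;
- $\mathrm{Aut}(S)$ acting on 36 points, with $H\cong D_{10}$.

In the first two cases, $G$ has a subgroup isomorphic to $\mathrm{Sym}(4)$ whose transpositions all belong to $\Omega$. In the first case take $\mathrm{Sym}(\{1,2,3,4\})$. In the second, multiply the odd elements of that group by $(5\,6)$. In the notation of this copy of $\mathrm{Sym}(4)$, consider the map
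$$(1\,2)\mapsto(1\,2),\qquad (1\,3)\mapsto(1\,3),\qquad (2\,3)\mapsto(1\,4).$$
On each pair it agrees with conjugation by one of $1$, $(1\,2)(3\,4)$, $(1\,3)(2\,4)$. It extends to no element of $G$, since an element centralizing $(1\,2)$ and $(1\,3)$ also centralizes $(2\,3)$. So $G$ is not binary.

In the third case, take a four-group $Q=\langle a,b\rangle\le S$. By Lemma 3 and (F4), $G_\alpha$ contains either $b$ or an involution of $\sigma S$ commuting with $a$. So $G_\alpha\cap\mathrm{Sym}(6)$ contains a four-group. But $G_\alpha\cap\mathrm{Sym}(6)$ normalizes the subgroup of order 5 in $H$. It therefore lies in $\mathrm{AGL}_1(5)$, whose Sylow 2-subgroups are cyclic.

This contradiction completes the proof of the theorem. ∎
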